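# Chern–Schwartz–MacPherson Classes of Richardson Cells: Localization, Logarithmic Forms, and Positivity in Genus at Most One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar conjectured that the Chern–Schwartz–MacPherson class of every Richardson cell in a flag variety $G/B$ is a non-negative combination of Schubert classes. We attach to each cell a non-negative integer, its genus, and prove the conjecture in all Lie types for cells of genus at most one. These include all cells of torus complexity at most three, and all cells of dimension at most seven when $G$ is simply laced. The proof splits the class into contributions from fixed loci of subtori. Each contribution is either a fundamental class or is controlled by a rank two bundle on a surface, to which Bogomolov's theorems apply. The conjecture remains open in higher genus.

**Index words:** Flag variety, Richardson variety, Chern–Schwartz–MacPherson class, Localization, Schubert positivity

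## 1. Introduction and Preliminaries

Let $G$ be a connected, simply connected, semisimple complex algebraic group. Fix opposite Borel subgroups $B,B^-$, let $T=B\cap B^-$, and let $W$ be the Weyl group. The flag variety $X=G/B$ is the union of the Schubert cells $X_w^\circ=BwB/B$, and also of the opposite cells $X^u_\circ=B^-uB/B$. We denote their closures by $X_w$ and $X^u$. For $u\le w$, the *Richardson cell*
$$R^\circ=R^\circ_{u,w}=X_w^\circ\cap X^u_\circ$$
is smooth and irreducible of dimension $\ell(w)-\ell(u)$, with closure $R=X_w\cap X^u$. Its Chern–Schwartz–MacPherson (CSM) class has an expansion
$$c_{SM}(R^\circ_{u,w})=\sum_{v\in W}a_{u,w}^v\,[X_v]\in H_*(X).$$
A homology class is *Schubert positive* if all of its Schubert coefficients are non-negative.

**Conjecture** (Kumar [Ku]). *The class $c_{SM}(R^\circ_{u,w})$ is Schubert positive for all $u\le w$.*

We first recall some earlier work. The corresponding statement for Schubert cells was proved by Huh for Grassmannians ([Hu]), and by Aluffi, Mihalcea, Schürmann and Su in general ([AMSS]). Liu, Sheshmani and Yau have since represented each homogeneous component of those classes by an irreducible subvariety ([LSY]).

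For Richardson cells, the top-dimensional coefficients $a^v_{u,w}$ are the ordinary Schubert structure constants. The Chevalley formula of [Su, AMSS] shows that $c_{SM}(R^\circ)$ pairs non-negatively with products of nef divisors, but this is weaker than Schubert positivity. In type $A$, the rules of Fan, Guo and Xiong ([FGX]) give $a^v_{u,w}\ge0$ when $v$ is Grassmannian of hook shape. A consequence of the conjecture, concerning Euler characteristics of triple intersections, was proved by Schürmann, Simpson and Wang ([SSW]).

Here we allow $G$ and $v$ to be arbitrary, and place a condition on the cell. Put
$$d=\dim R^\circ,\qquad e=\text{the dimension of a general $T$-orbit in }R^\circ,\qquad r=\operatorname{rank}(uw^{-1}-1\mid\mathfrak t),$$
where $\mathfrak t=\operatorname{Lie}(T)$. The number $d-e$ is the *complexity* of $R^\circ$. We define the *genus* of $R^\circ$ to be
$$\gamma=\frac{d+r}{2}-e .$$
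We will see that $\gamma$ is a non-negative integer, and that $2\gamma\le d-e$.

**Theorem 1.1.** *If $R^\circ$ has genus at most one, then $c_{SM}(R^\circ)$ is Schubert positive.*

**Corollary 1.2.** *Kumar's conjecture holds for $R^\circ$ in each of the following cases:*

1. *$R^\circ$ has complexity at most $3$;*
2. *$d\le 5$, or $d\le 6$ and $G$ has no factor of type $G_2$;*
3. *$d\le7$ and $G$ is simply laced.*

*Moreover, if $G$ is simply laced and $\ell(v)\le3$, then $a^v_{u,w}\ge 0$ for all $u\le w$.*

Cells of genus one occur with arbitrarily large dimension and complexity (Subsection 5.2). Nevertheless, Theorem 1.1 falls short of the full conjecture. Subsection 5.3 explains where the argument stops.

The proof has two steps. First, we write $c_{SM}(R^\circ)$ as a sum of contributions from the fixed loci of subtori of $T$. Each fixed locus is a Richardson cell for a Levi subgroup, and its genus limits the degrees in which it can contribute. In genus at most one, the only contributions are fundamental classes and classes of codimension two.

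Second, we bound each Schubert coefficient of a codimension two contribution from below by the second Chern number of a rank two bundle on a surface. We show that this number is non-negative by combining Bogomolov's instability theorem with Bogomolov–Sommese vanishing. This combination goes back to Bogomolov's proof that $c_1^2\le4c_2$ for surfaces of general type ([Bo]).

Section 2 constructs the logarithmic forms needed for both steps. The steps themselves are carried out in Sections 3 and 4, and Section 5 combines them.

### 1.1. Notation

Lie algebras are denoted by lower-case German letters, and $w_0$ is the longest element of $W$. The Killing form $(\ ,\ )$ identifies $\mathfrak t$ with $\mathfrak t^*$. We let $T_0$ be the largest subtorus of $T$ acting trivially on $R^\circ$, so that $e=\dim \mathfrak t/\mathfrak t_0$. We let $\mathfrak f\subseteq\mathfrak t$ be the fixed space of $uw^{-1}$, which has codimension $r$.

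We regard points of $X$ as Borel subalgebras. Each Borel subalgebra $\mathfrak b'$ has a canonical projection $p':\mathfrak b'\to\mathfrak t$, obtained by conjugating $\mathfrak b'$ to $\mathfrak b$ and dividing by the nilradical. We will use three standard facts:

- $(y,z)=(p'y,p'z)$ for $y,z\in\mathfrak b'$;
- the orthogonal complement of the nilradical of $\mathfrak b'$ is $\mathfrak b'$;
- if $\mathfrak b',\mathfrak b''$ are in relative position $s$, a simple reflection, then $p''=s\circ p'$ on $\mathfrak b'\cap\mathfrak b''$.

For $c\in H_*(X)$, we write $c_{(j)}$ for its component of complex dimension $j$. The coefficient of $[X_v]$ in $c$ is $\int[X^v]\cap c$. Effective classes are Schubert positive, so Schubert positivity is preserved by pushforward along morphisms of flag varieties.

### 1.2. Results used

The *Bruhat graph* has vertex set $W=X^T$ and one edge for each $T$-stable irreducible curve in $X$. Such a curve joins $x$ and $s_\beta x$ for a positive root $\beta$, its *label*. We direct the edge toward the smaller vertex, which is the endpoint fixed by the root subgroup $U_\beta\subset B$. A *path* always means a directed path from $w$ to $u$. The curves in a path lie in $R$.

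**Proposition 1.3** ([Su, AMSS, Sch]). *For any line bundle $L$ on $X$,*
$$\int c_1(L)^j\cap c_{SM}(R^\circ)=\sum_{(C_1,\dots,C_j)}\ \prod_{i=1}^j\deg(L|_{C_i}),$$
*where the sum is over all paths of length $j$.*

*Proof.* The Chevalley formula of [Su, AMSS] states that
$$c_1(L)\cap c_{SM}(X_x^\circ)=\sum_{C:\,x\to x'}\deg(L|_C)\,c_{SM}(X_{x'}^\circ),$$
summed over the edges leaving $x$. The transversality formula of [Sch] gives
$$c_{SM}(R^\circ_{u,x})=c_{SM}(X_x^\circ)\cdot c_{SM}(X^u_\circ)/c(TX).$$
The degree of this class is $\chi(R^\circ_{u,x})=\delta_{u,x}$, as one sees by counting $T$-fixed points. Now apply the Chevalley formula $j$ times. ∎

We also need the following three theorems. For a smooth connected projective surface $S$ with an ample class $h$, let
$$\mathcal C^+=\{a\in NS(S)_{\mathbb R}\mid a^2>0,\ a\cdot h>0\}.$$
This is a convex cone by the Hodge index theorem. Line bundles with class in $\mathcal C^+$ are big, by Riemann–Roch.

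**Theorem 1.4** ([Al]). *If $D$ is a simple normal crossing divisor on a smooth projective variety $Y$, then $c_{SM}(Y\setminus D)=c(T_Y(-\log D))\cap[Y]$.*

**Theorem 1.5** (Bogomolov instability, [Bo]). *Let $F$ be a rank two bundle on $S$ with $c_1(F)^2>4c_2(F)$. Then $F$ has an invertible subsheaf $A$ with $2c_1(A)-c_1(F)\in\mathcal C^+$.*

**Theorem 1.6** (Bogomolov–Sommese, [EV, Corollary 6.9]). *If $\Delta$ is a simple normal crossing divisor on $S$, then $\Omega^1_S(\log\Delta)$ has no big invertible subsheaf.*

## 2. A Logarithmic Resolution

### 2.1. The resolution

We use the resolution of $R$ studied by Brion ([Br]) and, under the name of a brick manifold, by Escobar ([Es]). Let $(i_1,\dots,i_N)$ be a reduced word for $w$ followed by a reduced word for $u^{-1}w_0$. Let $\mathcal Z$ be the variety of chains $(\mathfrak b_0,\dots,\mathfrak b_N)$ of Borel subalgebras such that $\mathfrak b_0=\mathfrak b$, and $\mathfrak b_{k-1},\mathfrak b_k$ have the same image in $G/P_{i_k}$ for each $k$. Here $P_i\supset B$ is the minimal parabolic subgroup of type $i$.

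The variety $\mathcal Z$ is a tower of $\mathbb P^1$-bundles, and the divisors $D_k=\{\mathfrak b_k=\mathfrak b_{k-1}\}$ form a simple normal crossing divisor $D$. Define
$$Y=\{\mathfrak b_N=\mathfrak b^-\}\subseteq\mathcal Z .$$
The map $\mathcal Z\to X$ given by $\mathfrak b_N$ is $B$-equivariant, and $\mathfrak b^-$ lies in the open $B$-orbit. Over that orbit, the pair $(\mathcal Z,D)$ is a product. Thus $Y$ is smooth and irreducible, and $D$ restricts to a simple normal crossing divisor on $Y$, which we again call $D$.

The $T$-equivariant map $\pi:Y\to X$ given by $\mathfrak b_{\ell(w)}$ identifies $Y\setminus D$ with $R^\circ$. Writing $\mathcal T=T_Y(-\log D)$, we obtain from Theorem 1.4 that
$$c_{SM}(R^\circ)=\pi_*\big(c(\mathcal T)\cap[Y]\big).\tag{2.1}$$

**Proposition 2.1.** *We have $c_1(\mathcal T)=0$.*

*Proof.* The bundle $T_{\mathcal Z}(-\log D)$ has a filtration with quotients $T_k(-D_k)$, where $T_k$ is the relative tangent bundle of the $k$th stage of the tower. Let $h_k$ and $h_k'$ be the pullbacks, through $\mathfrak b_k$ and $\mathfrak b_{k-1}$, of the divisor class of the $i_k$th fundamental weight. For a class $b$ pulled back from $G/P_{i_k}$, we have
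$$c_1(T_k)=2h_k-b,\qquad [D_k]=h_k+h_k'-b.$$
The classes of the other fundamental weights are pulled back from $G/P_{i_k}$. Hence $c_1(T_k(-D_k))=\rho_k-\rho_{k-1}$, where $\rho_k$ is the pullback through $\mathfrak b_k$ of the sum of all fundamental weights.

Summing over $k$ gives $\rho_N-\rho_0$, which vanishes on $Y$. Finally, $\mathcal T$ is the kernel of the surjection from $T_{\mathcal Z}(-\log D)|_Y$ to the trivial bundle with fiber $\mathfrak g/\mathfrak b^-$. ∎

We next describe generators of $\mathcal T$. Regard each $\mathfrak b_k$ as a vector bundle on $\mathcal Z$, with canonical projection $p_k$ to $\mathfrak t$. An element of $\mathfrak b_k$ gives a tangent vector to $\mathcal Z$ by acting on $\mathfrak b_{k+1},\dots,\mathfrak b_N$ and fixing the earlier terms. This vector is tangent to every $D_l$ through the point in question.

The resulting map $\bigoplus_{k<N}\mathfrak b_k\to T_{\mathcal Z}(-\log D)$ is surjective. Indeed, $\mathfrak b_{k-1}$ maps onto the quotient $T_k(-D_k)$, because a Borel subalgebra of $\mathfrak{sl}_2$ generates $T_{\mathbb P^1}(-\infty)$. On $Y$, put
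$$\mathcal A=\Big\{(y_0,\dots,y_N)\in\bigoplus_{k=0}^N\mathfrak b_k\ \Big|\ \sum_k y_k=0\Big\}.$$
Since $\mathfrak b_0+\mathfrak b_N=\mathfrak g$, this is a vector bundle, and it projects onto $\bigoplus_{0<k<N}\mathfrak b_k$. We obtain a surjection
$$\mathcal A\longrightarrow\mathcal T,\tag{2.2}$$
under which $(y_0,\dots,y_N)$ moves $\mathfrak b_k$ by the element $a_k=y_0+\dots+y_{k-1}$.

### 2.2. Logarithmic forms and fixed loci

For $\xi\in\mathfrak t$, set $\xi_0=\xi$ and $\xi_k=s_{i_k}\xi_{k-1}$. Then $\xi_N=w_0uw^{-1}\xi$, while $p_N(\xi)=w_0\xi$.

Let $H_\xi$ be the smallest subtorus whose Lie algebra contains $\xi$. Its fixed locus $Y^\xi$ is smooth, and is the zero scheme of the vector field induced by $\xi$. At a point of $Y^\xi\setminus D$, induction gives $p_k(\xi)=\xi_k$ for all $k$. Taking $k=N$, we see that
$$Y^\xi\not\subseteq D\ \Longrightarrow\ \xi\in\mathfrak f.\tag{2.3}$$
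In particular, $\mathfrak t_0\subseteq\mathfrak f$, and so $r\le e$.

**Proposition 2.2.** *There is a linear map $\xi\mapsto\eta_\xi$ from $\mathfrak f$ to the $T$-invariant sections of $\Omega^1_Y(\log D)$ with the following properties.*

1. *$\eta_\xi$ annihilates the vector fields induced by $\mathfrak t$.*
2. *The zero scheme $Z(\xi)$ of $\eta_\xi$ is the union of those connected components of $Y^\xi$ which are not contained in $D$.*
3. *Let $x\in Z(\xi)\setminus D$, and let $N_x\subseteq T_xY$ be the sum of the non-zero weight spaces of $H_\xi$. The derivative of $\eta_\xi$ at $x$ induces an $H_\xi$-equivariant isomorphism $N_x\to N_x^*$.*

*Proof.* Define a functional on $\mathcal A$ by
$$\tilde\eta_\xi(y_0,\dots,y_N)=\sum_{k=0}^N(\xi_k,p_ky_k).$$
Suppose that $(y_k)$ lies in the kernel of (2.2) at a point outside $D$. Then $a_k\in\mathfrak b_{k-1}\cap\mathfrak b_k$ for $1\le k\le N$. Putting $a_0=a_{N+1}=0$, we have $y_k=a_{k+1}-a_k$, so that
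$$\tilde\eta_\xi(y_0,\dots,y_N)=\sum_{k=1}^N\big[(\xi_{k-1},p_{k-1}a_k)-(\xi_k,p_ka_k)\big]=0.$$
The kernel of (2.2) is a subbundle, so $\tilde\eta_\xi$ vanishes on it everywhere. It therefore descends to a $T$-invariant section $\eta_\xi$ of $\mathcal T^*$.

Since $\sum y_k=0$, we may also write
$$\tilde\eta_\xi(y_0,\dots,y_N)=\sum_{0<k<N}\big[(\xi_k,p_ky_k)-(\xi,y_k)\big].\tag{2.4}$$
The terms $k=0,N$ have been omitted because $p_0\xi=\xi_0$ and, for $\xi\in\mathfrak f$, also $p_N\xi=\xi_N$. The vector field of $t\in\mathfrak t$ lifts to $(t,0,\dots,0,-t)$, which proves (1).

By (2.4), the scheme $Z(\xi)$ is defined by the conditions
$$\xi\in\mathfrak b_k\quad\text{and}\quad p_k(\xi)=\xi_k\qquad(0<k<N).$$
The first set of conditions defines the smooth scheme $Y^\xi$. On that scheme, $p_k(\xi)$ takes values in the finite set $W\xi$, and hence is locally constant. Thus $Z(\xi)$ is a union of components of $Y^\xi$. As noted before (2.3), it includes every component meeting $Y\setminus D$.

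Conversely, suppose $x\in Z(\xi)\cap D_k$. Then $\xi_k=\xi_{k-1}$, so the simple root $\alpha_{i_k}$ vanishes on $p_k(\xi)$. This says that $\xi$ has weight zero on the normal line to $D_k$ at $x$. Hence the component of $Y^\xi$ through $x$ is not contained in $D_k$. This proves (2).

For (3), the derivative $T_xY\to T_x^*Y$ is $H_\xi$-equivariant. By (2), its kernel is the zero weight space. It therefore maps $N_x$ injectively, and so isomorphically, to $N_x^*$. ∎

Let $\Sigma\subset Y$ be the locus where the map
$$\theta:(\mathfrak t/\mathfrak t_0)\otimes\mathcal O_Y\longrightarrow\mathcal T$$
given by the torus action fails to be injective on fibers.

**Corollary 2.3.** *We have $\Sigma=\bigcup_{\xi\in\mathfrak f\setminus\mathfrak t_0}Z(\xi)$. Only finitely many distinct subvarieties $Z(\xi)$ occur, and all of their components have codimension at least two.*

*Proof.* An element $\xi$ vanishes at $x$ as a section of $\mathcal T$ exactly when $x\in Y^\xi$ and $\xi$ has weight zero on the normal line to every $D_k$ through $x$. Equivalently, $x$ lies on a component of $Y^\xi$ not contained in $D$. The equality now follows from (2.3) and Proposition 2.2(2).

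A torus acting on a projective variety has only finitely many stabilizers, which gives the finiteness. Finally, for $\xi\notin\mathfrak t_0$, the representation $N_x$ is non-zero and self-dual, with no zero weight. So $\dim N_x\ge2$. ∎

## 3. Localization to Fixed Loci of Subtori

A *flat* is a subspace $V\subseteq\mathfrak t$ spanned by roots. Let $T_V$ be the subtorus with Lie algebra $V^\perp$, and let $M$ be its centralizer in $G$. The component $X_V$ of $X^{T_V}$ containing $w$ is the flag variety of $M$. Its Bruhat graph relative to $B\cap M$ consists of the edges in $X_V$, which have labels in $V$. These edges keep the directions they have in $X$.

Put $R_V^\circ=(R^\circ)^{T_V}$, with closure $R_V$. Using root coordinates on the two Schubert cells, we see that
$$R_V^\circ=(B\cap M)\cdot w\ \cap\ (B^-\cap M)\cdot u .$$
This is non-empty exactly when there is a path with all of its labels in $V$. In that case it is a Richardson cell in $X_V$. We denote its dimension and genus by $d_V$ and $\gamma_V$. Its invariant $r$ is the same as that of $R^\circ$, being computed from the same element $uw^{-1}$.

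Call $V$ *essential* if it is the span of the labels of some path. Then $R_V$ contains the curves of that path, so $T_V$ is the largest subtorus acting trivially on it. Thus distinct essential flats give distinct varieties $R_V$, and
$$\gamma_V=\frac{d_V+r}{2}-\dim V .$$
The flat $V_0=\mathfrak t_0^\perp$ is essential. Indeed, if $V$ is spanned by the labels of a maximal chain in the Bruhat interval $[u,w]$, then $d_V\ge d$, which forces $R_V=R$ and $V=V_0$. Every essential flat is contained in $V_0$.

The next statement is a case of an inequality of Scott ([Sc]). We include the short proof.

**Proposition 3.1.** *If the labels of a path of length $j$ span $V$, then $\gamma_V$ is a non-negative integer and*
$$d_V-j\in\{0,2,\dots,2\gamma_V\}.$$

*Proof.* Let the labels be $\beta_1,\dots,\beta_j$, so that $uw^{-1}=s_{\beta_j}\cdots s_{\beta_1}$. For $t\in\mathfrak t$, we have $t-uw^{-1}t=\sum_i c_i\beta_i$, where
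$$c_i=\langle t,\beta_i^\vee\rangle-\sum_{k<i}c_k\langle\beta_k,\beta_i^\vee\rangle .$$
This system is unitriangular. Hence $1-uw^{-1}$ factors as $\mathfrak t\to\mathbb C^j\to\mathfrak t$, with both maps of rank $\dim V$. Sylvester's rank inequality gives $r\ge2\dim V-j$, that is, $d_V-j\le2\gamma_V$.

Comparing determinants shows that every path has length congruent to $r$ modulo $2$. The longest paths in $X_V$ have length $d_V$, and the result follows. ∎

**Proposition 3.2.** *For every essential flat $V$, we have $\gamma_V\le\gamma$.*

*Proof.* Choose $\xi$ with $H_\xi=T_V$, and a point $x\in R_V^\circ$. By (2.3), Proposition 2.2(3) applies at $x$. So the weights of $T_V$ on the normal space $N_x$ occur in opposite pairs.

A subtorus of $T_V$ acting trivially on $N_x$ acts trivially on $R^\circ$. The weights therefore span $(V^\perp/\mathfrak t_0)^*$, which has dimension $e-\dim V$. It follows that
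$$d-d_V=\dim N_x\ge2(e-\dim V),$$
which is the claim. ∎

Define classes $\kappa_V\in H_*(X)$, by induction on the flat $V$, through the equations
$$c_{SM}(R_V^\circ)=\sum_{V'\subseteq V}\kappa_{V'}.\tag{3.1}$$
In particular, $c_{SM}(R^\circ)=\sum_V\kappa_V$.

**Proposition 3.3.** *The class $\kappa_V$ is zero unless $V$ is essential. If $V$ is essential, then $\kappa_V$ has components only in dimensions $d_V,d_V-2,\dots,d_V-2\gamma_V$. Moreover,*
$$(\kappa_V)_{(d_V)}=[R_V],\qquad(\kappa_V)_{(d_V-2)}=c_{SM}(R_V^\circ)_{(d_V-2)}-\sum_{V'}[R_{V'}],$$
*where the sum is over the essential flats $V'\subsetneq V$ with $d_{V'}=d_V-2$.*

*Proof.* Apply Proposition 1.3 in each $X_V$ and invert (3.1). We find that $\int c_1(L)^j\cap\kappa_V$ is the sum of $\prod_i\deg(L|_{C_i})$ over the paths of length $j$ whose labels span exactly $V$.

The ring $H^*(X,\mathbb Q)$ is generated by divisors, so the classes $c_1(L)^j$ span $H^{2j}(X,\mathbb Q)$. Hence $(\kappa_V)_{(j)}=0$ if there is no such path. Together with Proposition 3.1, this proves the first two statements.

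If $V'\subsetneq V$ are essential, then $R_{V'}\subsetneq R_V$ and $d_{V'}\equiv d_V\pmod 2$. So $d_{V'}\le d_V-2$, and both formulas follow from (3.1). ∎

## 4. Positivity in Codimension Two

The goal of this section is the following inequality.

**Theorem 4.1.** *Suppose that $\gamma\le1$ and $d\ge 2$. Then*
$$c_{SM}(R^\circ)_{(d-2)}-\sum_Z\pi_*[Z]\tag{4.1}$$
*is Schubert positive, where $Z$ runs over the irreducible components of $\Sigma$ of codimension two in $Y$.*

### 4.1. Reduction to a surface

Fix $v$ with $\ell(v)=d-2$, and a projective resolution $\phi:\widetilde X^v\to X^v$. Consider
$$\mathcal W=\{(y,z,g)\in Y\times\widetilde X^v\times G\mid\pi(y)=g\,\phi(z)\}.$$
Since $G$ acts transitively on $X$, the projection $q:\mathcal W\to Y$ is smooth. Let $S$ be the fiber of $\mathcal W$ over a general $g\in G$, and let $f:S\to Y$ be the restriction of $q$. Generic smoothness, as in Kleiman's transversality theorem, gives the following:

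- $S$ is a smooth projective surface, possibly empty or disconnected.
- $\Delta=f^{-1}(D)$ is a simple normal crossing divisor.
- For each of the finitely many $Z(\xi)$ in Corollary 2.3, the scheme $f^{-1}(Z(\xi))$ is finite, reduced, and disjoint from $\Delta$. It lies over components of codimension two.
- Distinct codimension two components of $\Sigma$ have disjoint preimages in $S$.

Put $E=f^*\Omega_Y^1(\log D)$. By (2.1) and the projection formula, the coefficient of $[X_v]$ in (4.1) is
$$\int_Sc_2(E)-\#f^{-1}(\Sigma).\tag{4.2}$$
We will show that this is non-negative on each component of $S$. So from now on we assume that $S$ is connected.

**Proposition 4.2.** *The bundle $E$ has no big invertible subsheaf.*

*Proof.* Since $q$ is smooth, $E$ is a subbundle of the middle term of the exact sequence
$$0\to T_g^*G\otimes\mathcal O_S\to\Omega^1_{\mathcal W}(\log q^{-1}D)|_S\to\Omega_S^1(\log\Delta)\to0 .$$
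By Theorem 1.6, a big invertible subsheaf would map to zero in the right-hand term. It would then embed in a trivial bundle, which is impossible. ∎

### 4.2. A bundle of rank $2\gamma$

Let $Q$ be the kernel of
$$f^*\theta^*:E\longrightarrow(\mathfrak t/\mathfrak t_0)^*\otimes\mathcal O_S .$$
It is reflexive, and so locally free, of rank $d-e$. The cokernel of this map is supported exactly on the finite set $f^{-1}(\Sigma)$. Let $l$ be its length. By Proposition 2.1,
$$c_1(Q)=0,\qquad \int_Sc_2(Q)=\int_Sc_2(E)-l\ \le\ \int_Sc_2(E)-\#f^{-1}(\Sigma).\tag{4.3}$$

By Proposition 2.2(1), each $\eta_\xi$ pulls back to a section of $Q$. By Proposition 2.2(2), this section is zero for $\xi\in\mathfrak t_0$.

**Proposition 4.3.** *The resulting map $(\mathfrak f/\mathfrak t_0)\otimes\mathcal O_S\to Q$ is injective on every fiber.*

*Proof.* Suppose that $\xi\in\mathfrak f\setminus\mathfrak t_0$, and that near a point $s\in S$ we can write
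$$f^*\eta_\xi=\sum_i m_i\,\sigma_i,$$
with $\sigma_i$ local sections of $Q$ and $m_i$ functions vanishing at $s$. Here $f^*\eta_\xi$ is regarded as a section of $E$. Then $x=f(s)$ lies in $Z(\xi)$. By our choice of $g$, we have $x\notin D$, and $df$ induces an isomorphism
$$T_sS\longrightarrow T_xY/T_xZ(\xi)\cong N_x .$$

The vector field induced by $\xi$ vanishes at $x$. Its derivative there is the action of $\xi$ on $T_xY$, so the derivative of its pullback to $S$ has image $N_x$. Each $\sigma_i$ annihilates this pulled-back vector field identically. Differentiating that identity at $s$, we find that $\sigma_i(s)\in T_x^*Y$ annihilates $N_x$.

The derivative of $f^*\eta_\xi$ at $s$ takes values in the span of the $\sigma_i(s)$, so its image also annihilates $N_x$. But by Proposition 2.2(3), that image is $N_x^*\ne0$. This is a contradiction. ∎

Thus $Q$ has a trivial subbundle of rank $k=e-r$. The quotient $\mathcal V$ is a vector bundle of rank
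$$(d-e)-(e-r)=2\gamma,$$
with the same Chern classes as $Q$.

*Proof of Theorem 4.1.* By (4.2) and (4.3), it suffices to show that $\int_Sc_2(\mathcal V)\ge0$. This is clear if $\gamma=0$. So let $\gamma=1$, and suppose that $\int_Sc_2(\mathcal V)<0$.

Choose a basis of $\mathfrak f/\mathfrak t_0$. For $0\le i\le k$, let $Q_i$ be the quotient of $Q$ by the subbundle spanned by the first $i$ basis vectors. Thus $Q_0=Q$ and $Q_k=\mathcal V$. We claim that each $Q_i$ has an invertible subsheaf $A_i$ with class in $\mathcal C^+$.

For $i=k$, this is Theorem 1.5, since $\mathcal V$ has rank two and $c_1(\mathcal V)=0$. Given $A_{i+1}$, let $F\subseteq Q_i$ be its preimage. We have an exact sequence
$$0\to\mathcal O_S\to F\to A_{i+1}\to0 .$$
So $F$ is a rank two bundle with $c_2(F)=0$ and $c_1(F)^2=c_1(A_{i+1})^2>0$. Theorem 1.5 gives $A_i\subset F$ with $2c_1(A_i)-c_1(A_{i+1})\in\mathcal C^+$. By convexity, $c_1(A_i)\in\mathcal C^+$, proving the claim.

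In particular, $A_0\subset Q\subseteq E$ is big. This contradicts Proposition 4.2. ∎

## 5. The Main Theorem and Examples

### 5.1. Proofs of Theorem 1.1 and Corollary 1.2

The following statement makes no assumption on the genus of $R^\circ$ itself.

**Proposition 5.1.** *If $V$ is an essential flat with $\gamma_V\le1$, then $\kappa_V$ is Schubert positive.*

*Proof.* By Proposition 3.3, $\kappa_V$ has at most two homogeneous components. The first is the effective class $[R_V]$.

For the second, apply Theorem 4.1 to the Richardson cell $R_V^\circ$ in the flag variety $X_V$. The cells $R_{V'}^\circ$ appearing in Proposition 3.3 are distinct and have codimension two in $R_V^\circ$. Each is fixed pointwise by a subtorus acting non-trivially on $R_V^\circ$. Their closures in the resolution are therefore among the components $Z$ of Theorem 4.1.

Hence $(\kappa_V)_{(d_V-2)}$ is the pushforward from $X_V$ of the sum of a Schubert positive class and an effective class. ∎

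*Proof of Theorem 1.1.* We have $c_{SM}(R^\circ)=\sum_V\kappa_V$, summed over the essential flats. By Proposition 3.2, each of these has $\gamma_V\le1$. Now apply Proposition 5.1. ∎

*Proof of Corollary 1.2.* Since $r\le e$, we have $2\gamma\le d-e$. Thus $\gamma\ge2$ forces $d\ge e+4$, which proves (1).

The variety $R$ lies in $X_{V_0}$, the flag variety of a Levi subgroup of semisimple rank $e$. If $e\le2$, then $d\ge e+4$ is possible only when $d=6$ and this subgroup has type $G_2$. If $e\ge3$, then $d\ge e+4$ gives $d\ge7$. This proves (2).

If $G$ is simply laced, then $e=1,2,3$ gives $d\le1,3,6$, respectively. So $\gamma\le1$ whenever $e\le3$, and $\gamma\ge2$ forces $d\ge8$. This proves (3).

Finally, by the proof of Proposition 3.3, only flats of dimension at most $\ell(v)$ contribute to $a^v_{u,w}$. If $G$ is simply laced and $\ell(v)\le3$, we have just seen that all such flats have $\gamma_V\le1$. The last statement now follows from Proposition 5.1. ∎

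In genus zero, Propositions 3.2 and 3.3 determine the class completely.

**Corollary 5.2.** *If $\gamma=0$, then $c_{SM}(R^\circ)=\sum_V[R_V]$, summed over the essential flats.*

**Remark 5.3.** Let $P\supseteq B$ be parabolic, and suppose that $w$ is minimal in its coset $wW_P$. Then $R^\circ_{u,w}$ maps isomorphically onto its image in $G/P$ ([KLS]). By pushforward, Theorem 1.1 also gives Schubert positivity for these projected Richardson cells when $\gamma\le1$. For Grassmannians, the projected cells are the open positroid varieties.

### 5.2. Examples

Take $G=SL(n,\mathbb C)$ and $u=1$. Then $e$ is the number of distinct simple reflections in a reduced word for $w$, and $r$ is $n$ minus the number of cycles of $w$.

Let $w$ be the transposition $(1,n)$. Here $d=2n-3$, $e=n-1$ and $r=1$, so $\gamma=0$. For $n=3$, the essential flats are $\mathfrak t$ and the line spanned by the highest root. Corollary 5.2 gives
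$$c_{SM}(R^\circ_{1,w_0})=[X]+[X_{s_1}]+[X_{s_2}].$$

Next, let $w=(1,n)(2,3)$ with $n\ge4$. Here $d=2n-2$, $e=n-1$ and $r=2$. So $\gamma=1$, although the complexity $n-1$ is unbounded.

Finally, let $n=5$ and $w=45123$ in one-line notation. Then $d=6$ and $e=r=4$, so $\gamma=1$, and the only essential flat is $\mathfrak t$. The image of $R^\circ$ in $Gr(2,5)$ is the complement of the five cyclically consecutive Plücker divisors. These have normal crossings outside a set of codimension three. Write $\sigma_\lambda$ for the Schubert classes of $Gr(2,5)$. Expanding $c(TGr(2,5))/(1+\sigma_1)^5$ through degree two, and using Proposition 3.3 for the remaining degrees, we find that the CSM class of the image is
$$1+\sigma_2+2\sigma_{1,1}.$$

### 5.3. Notes on higher genus

Everything before the last step in the proof of Theorem 4.1 holds in every genus. In particular, the bundle $\mathcal V$ always exists, with rank $2\gamma$ and $c_1(\mathcal V)=0$.

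For $\gamma\ge2$, two difficulties arise. First, a destabilizing subsheaf of $\mathcal V$ may have rank greater than one, and Theorem 1.6 does not exclude this. Second, $\kappa_{V_0}$ may have components of codimension four or more in $R$, and these are not detected on surfaces.

**Question.** Is $\kappa_V$ Schubert positive for every essential flat $V$?

By (3.1), an affirmative answer would prove Kumar's conjecture in full. We leave this question open.
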